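# Quasinormal gap and final state of the Bardeen black hole with a dynamical cloud of strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang found numerically that a test scalar field does not grow on the Bardeen–de Sitter black hole with a cloud of strings. We prove that the black hole itself is linearly stable, with the metric, the nonlinear electromagnetic field and the Nambu–Goto strings all perturbed. For every non-extremal member of the family there is a $\gamma>0$, independent of the multipole, such that every nonzero quasinormal frequency has $\operatorname{Im}\omega<-\gamma$. Smooth compactly supported perturbations converge at the rate $e^{-\gamma t}$. The limit is in general a non-spherical static deformation, which we compute from the initial data. It comes from a branch of gravitational waves that has no centrifugal barrier and carries the scalar $l=0$ spectrum in every multipole $l\ge2$.

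## I. Introduction

A cloud of strings is a continuous family of Nambu–Goto strings. Letelier showed that a radial cloud around a black hole shifts the metric function by a constant $a$ [1]. Non-uniform radial strings also give static black holes, whose horizons are "thorny spheres" [2,3]. The strings can vibrate, and their vibrations have been studied on fixed backgrounds [4].

Bardeen's black hole is sourced by a magnetic monopole of nonlinear electrodynamics [5]. Rodrigues and Vieira added a string cloud to it [6]. We call the resulting solution, with a positive cosmological constant, the SBBH.

A perturbed black hole rings in its quasinormal modes (QNMs) and then enters a tail. Liu and Zhang computed both stages for a test scalar on the SBBH at sample parameters [7]. They found no growth, observed a plateau for $l=0$, and left vector and gravitational perturbations open. Related spectra appear in [8,9]. Without strings, sufficient conditions that exclude growing coupled modes are known and hold for Bardeen's solution [10,11], but they give no decay rate. Exponential decay is known for waves and for gravity on Schwarzschild–de Sitter [12,13], where all fields share one light cone. Here the polar photon and the graviton have different light cones, which can cross outside the horizon, and the strings have no tangential sound speed at all.

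In this paper we treat the complete linearized system. The main results are a spectral gap uniform in the multipole (Theorem 1) and exponential convergence to an explicit static state (Theorem 2). To our knowledge the gap is new even without strings.

Section II gives the spacetime and the wave equations, and Sec. III the methods. Section IV proves the theorems, Sec. V checks the equations against known limits, and Sec. VI concludes. The longer calculations are in the appendices.

## II. Spacetime and wave equations

### A. Spacetime

We use signature $(-+++)$ and $G_{\mu\nu}+\lambda g_{\mu\nu}=T_{\mu\nu}$. The cloud is a closed two-form $N$ with $N\wedge N=0$, whose kernel is tangent to the world sheets. For $B=F$ or $B=N$, put $b^2=\frac12B_{\mu\nu}B^{\mu\nu}$. The stress tensors are

$$
T_{\mu\nu}=\frac{\rho_b}{b}B_{\mu\alpha}B_\nu{}^\alpha-\rho\, g_{\mu\nu},\qquad
\rho^{(F)}=6Mq^2\Big(\frac{b}{q+q^2b}\Big)^{5/2},\qquad \rho^{(N)}=b .
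$$

The electromagnetic equations are $dF=0$ and $\nabla_\mu(\rho_bF^{\mu\nu}/b)=0$. Conservation of the string stress tensor is the Nambu–Goto equation.

Let $\Omega_{AB}$, $D_A$ and $\varepsilon$ be the metric, derivative and area form of the unit sphere. The SBBH has $F=q\varepsilon$, $N=a\varepsilon$ and

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\Omega,\qquad
f=1-a-\frac{2Mr^2}{(r^2+q^2)^{3/2}}-\frac{\lambda r^2}{3}. \tag{1}
$$

As in [7], the additional Schwarzschild mass is zero. **Throughout, $M,q,\lambda>0$, $0<a<1$, and $f>0$ between two simple positive zeros $r_h<r_c$.** We write $I=[r_h,r_c]$ and $dx=dr/f$. The smaller surface gravity is $k_0$, and a prime means $\partial_r$.

For $l\ge1$ and $L=l(l+1)$ define

$$
W_1=\frac L2-1+a,\qquad W_2=\frac{15Mq^2r^4}{(r^2+q^2)^{7/2}},\qquad W=W_1+W_2,
$$

$$
\kappa=-\frac{rW_2'}{2W_2}=\frac{3r^2-4q^2}{2(r^2+q^2)},\qquad H=L-2f+rf'.
$$

The quantity $r^2b\rho_b$ equals $W_2$ for the magnetic field and $W_s=a$ for the strings. Equation (1) gives

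$$(rH)'=2W. \tag{2}$$

**Lemma 1.** *On $I$ we have $H\ge Lr_h/r_c$ and $\kappa>1/3$. Each of $v_1=f/r^2$ and $v_2=\kappa f/r^2$ has exactly one critical point in $I$, a nondegenerate maximum.*

*Proof.* The bound on $H$ follows from $H(r_h)>L$ and (2). The inequality $f'(r_h)>0$ forces $r_h^2>2q^2$. Since $\kappa$ is increasing, $\kappa>1/3$.

With $z=r^{-2}$,

$$\partial_zv_1=1-a-3Mr^4(r^2+q^2)^{-5/2}.$$

The function $r^4(r^2+q^2)^{-5/2}$ increases for $r<2q$ and decreases for $r>2q$, so $v_1$ has at most two critical points. One lies below $r_h$, because $v_1(0^+)=\infty$ and $v_1'(r_h)>0$. The other is therefore the maximum $r_g\in I$. It satisfies $r_g>2q$, and $\partial_z^2v_1<0$ for $r\ge r_g$.

On $[r_h,r_g]$ we have $v_2'>0$. On $[r_g,r_c)$, both $\log v_1$ and $\log\kappa=\log\frac{3-4q^2z}{2+2q^2z}$ have negative second $z$-derivative. This proves the claim for $v_2$. ∎

The same $f$ gives an infinite-dimensional static family, as in [2,3]. Replace $\Omega$ by any metric with area form $\tilde\varepsilon$ and Gauss curvature $\mathcal K>1-a$, and take

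$$F=q\tilde\varepsilon,\qquad N=(\mathcal K-1+a)\tilde\varepsilon. \tag{3}$$

The only change in the Einstein tensor is the term $-(\mathcal K-1)/r^2$ in $G^t{}_t$ and $G^r{}_r$, which the new string density balances. The magnetic field remains uniform and the world sheets remain totally geodesic. So (3) is an exact solution.

### B. Wave equations

Indices $i,j$ and the derivative $\nabla_i$ refer to the $(t,r)$ plane. Let $Y$ be a spherical harmonic and $X^A=\varepsilon^{AB}D_BY$. In Regge–Wheeler gauge the polar perturbations are

$$
\delta g_{ij}=h_{ij}Y,\quad \delta g_{AB}=r^2KY\Omega_{AB},\quad
\delta N=a\,d(\xi_s\iota_{DY}\varepsilon),\quad \delta F=q\,d(\xi_2\iota_{DY}\varepsilon),
$$

and the axial perturbations are

$$
\delta g_{iA}=r^2w_iX_A,\qquad \delta N=a\,d\zeta\wedge dY,\qquad \delta F=-q\,d(Y\alpha).
$$

Here $\alpha$ is a one-form on the plane, and $\xi_s,\zeta$ describe the transverse string displacement. For $l=1$ there are no trace-free tensor harmonics, and we use the freed gauge functions to set $\xi_s=\zeta=0$.

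Appendix A constructs two polar variables $\eta_n$ and two axial variables $p_n$, with $n=1,2$. Put

$$\Sigma=W_1\eta_1+W_2\eta_2,\qquad A=\frac{2(L-rf')}{H}+\frac{4rfH'}{H^2}.$$

The equations are

$$\nabla^i(r^2\nabla_i\xi_s)=\nabla^i(r^2\nabla_i\zeta)=0, \tag{4}$$

$$
\nabla^i(r^2W_n\nabla_i\eta_n)=W_n\Big(A\Sigma-\frac{2rf}{H}W_2'\eta_2\Big)-W_n'\Big(\frac{Lr}{2}\eta_n+\frac{2rf}{H}\Sigma\Big), \tag{5}
$$

$$
\nabla^i\Big(\frac{\nabla_ip_n}{r^2W_n}\Big)=\frac{2(p_1+p_2)}{r^4}+\delta_{n2}\frac{Lp_2}{r^4W_2}. \tag{6}
$$

**Proposition 1.** *Modulo gauge, perturbations with $l\ge1$ correspond one-to-one to solutions of (4)–(6), with $\xi_s=\zeta=0$ for $l=1$. Both directions are given by differential operators whose coefficients are smooth for $r_h<r<r_c$ and polynomially bounded in $L$. The solutions with $\eta_n=p_n=0$ are gauge equivalent to the string waves*

$$
\delta g_{AB}=r^2\Theta_{AB},\qquad \delta F=0,\qquad \delta N=\tfrac12\,d(\iota_{\operatorname{div}\Theta}\,\varepsilon),\qquad \nabla^i(r^2\nabla_i\Theta_{AB})=0, \tag{7}
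$$

*where $\Theta$ is trace-free. In each multipole,*

$$\Theta_{AB}=-\frac{2a}{W_1}\Big[\xi_s\big(D_AD_B+\tfrac L2\Omega_{AB}\big)Y+\zeta D_{(A}X_{B)}\Big]. \tag{8}$$

The proof is in Appendix A. Equation (4) is the $l=0$ Klein–Gordon equation of [7], and $L$ does not appear in it.

For $l=0$ the stress tensor remains proportional to the metric on the $(t,r)$ plane, so Birkhoff's argument applies. Modulo gauge, such a perturbation only changes the mass, the charges and $a$.

## III. QNM analysis: through energy identities and resolvent estimates

Set $\Psi_n=r\sqrt{W_n}\,\eta_n$ in the polar case $(+)$ and $\Psi_n=p_n/(r\sqrt{W_n})$ in the axial case $(-)$. Then

$$\partial_t^2\Psi-\partial_x^2\Psi+fU^\pm\Psi=0,$$

where $U^\pm$ is real, symmetric and analytic on $I$. Since $A=2+O(L^{-1})$,

$$
U^+=\frac{L}{r^2}\begin{pmatrix}1&0\\0&\kappa\end{pmatrix}+\sqrt L\,\beta\sigma_1+O(1),\qquad
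U^-=\frac{L}{r^2}\mathbb 1+\sqrt L\,\beta\sigma_1+O(1) \tag{9}
$$

uniformly on $I$. Here $\beta=\sqrt{2W_2}/r^2$ and $\sigma_1$ is the first Pauli matrix.

We study the weighted resolvent

$$T(\omega)=f^{1/2}(-\partial_x^2+fU-\omega^2)^{-1}f^{1/2}\quad\text{on }L^2(dx).$$

Since $f=O(e^{-2k_0|x|})$, one-dimensional scattering theory gives two standard facts at each fixed $L$.

- $T$ continues meromorphically to $\operatorname{Im}\omega>-k_0$. Its poles, the QNMs, are the frequencies with a nonzero outgoing solution. Outgoing means $e^{i\omega|x|}$ times a smooth function of $r$ near each horizon.
- The Born series with free kernel $ie^{i\omega|x-y|}/2\omega$ gives $\|T\|=O(|\omega|^{-1})$ for large $|\omega|$ with $\operatorname{Im}\omega\ge-k_0/2$.

Below, constants implied by $\lesssim$ do not depend on $L$ or $\omega$.

### A. Energy identities

**Proposition 2.** *Neither (5) nor (6) has a QNM with $\operatorname{Im}\omega\ge0$.*

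*Proof.* The quadratic form of the spatial operator in (6) is

$$
Q^-=\int_I\Big[\sum_n\frac{f|p_n'|^2}{r^2W_n}+\frac{2|p_1+p_2|^2}{r^4}+\frac{L|p_2|^2}{r^4W_2}\Big]dr .
$$

For (5) it is

$$
Q^+=\int_I\Big[\sum_nr^2fW_n|\eta_n'|^2+L\kappa W_2|\eta_2|^2+A|\Sigma|^2-\frac{4rf}{H}\operatorname{Re}(\bar\Sigma W_2'\eta_2)\Big]dr .
$$

Substitute $W_2'\eta_2=\Sigma'-\sum_nW_n\eta_n'$ and integrate by parts. By (2),

$$A+(2rf/H)'=2L/H+4fW/H^2,$$

and therefore

$$
Q^+=\int_I\Big[\sum_nfW_n\Big|r\eta_n'+\frac{2\Sigma}{H}\Big|^2+L\kappa W_2|\eta_2|^2+\frac{2L}{H}|\Sigma|^2\Big]dr .
$$

By Lemma 1, both forms are positive unless $\Psi=0$.

If $\operatorname{Im}\omega>0$, a mode is square integrable and $\omega^2\|\Psi\|^2=Q^\pm>0$, which is impossible. If $\omega=0$, the mode is smooth on $I$ and every boundary term contains a factor $f$, so $Q^\pm=0$. If $\omega\ne0$ is real, the current $\operatorname{Im}(\Psi^\dagger\partial_x\Psi)$ is constant and has opposite signs at the two ends. Both outgoing amplitudes then vanish, so $\Psi=0$. ∎

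### B. A single barrier

Proposition 2 still allows QNMs to approach the real axis as $l\to\infty$. Two estimates rule this out. Let $T_v$ be the weighted resolvent for the scalar potential $Lv$.

**Lemma 2.** *Let $v=fU$ with $U>0$ analytic on $I$. Suppose the only critical point of $v$ in $I$ is a nondegenerate maximum. Then there are $\gamma_0>0$ and $L_0$ such that $T_v$ is holomorphic and $\|T_v\|\lesssim1$ for $|\operatorname{Im}\omega|\le\gamma_0$ and $L\ge L_0$. The constants are uniform under small analytic perturbations of $U$.*

Appendix B proves this with a frequency-space version of the commutation of Holzegel–Kauffman and Mavrogiannis [14,15] and the red-shift multiplier of [16].

### C. Graviton–photon conversion

The coupling $\sqrt L\beta$ in (9) is too large for a direct perturbation argument. Moreover, the two polar channels cross at $r_\times=\sqrt6\,q$, where $\kappa=1$. Nevertheless, conversion between them is weak.

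**Lemma 3.** *Fix $y_0>0$. On the line $\operatorname{Im}\omega=y_0$, for large $L$ and any $v$ as in Lemma 2, $\|T_v\|\lesssim L^{-1/2}$. For the potentials of Lemma 1,*

$$L\,\|T_{v_1}\beta T_{v_2}\|\lesssim L^{-1/80}.$$

The proof, in Appendix C, allows $r_\times$ to lie anywhere, including on a horizon or a photon sphere.

## IV. QNMs and the time-domain solution

### A. The spectral gap

**Theorem 1.** *There are $\gamma>0$ and $C$, depending only on $(M,q,a,\lambda)$, with the following properties.*

1. *For every $l\ge1$, systems (5) and (6) have no QNM with $\operatorname{Im}\omega\ge-\gamma$, and $\|T(\omega)\|\le C\sqrt L$ for $|\operatorname{Im}\omega|\le\gamma$.*
2. *The only QNM of (4) with $\operatorname{Im}\omega\ge-\gamma$ is a simple pole at $\omega=0$.*

*Proof.* **Large $L$.** Write the potential as $L\operatorname{diag}(\hat v_1,\hat v_2)+f\mathcal C$. In the polar case take $\hat v_n=v_n$, so that $\mathcal C=\sqrt L\beta\sigma_1+O(1)$. In the axial case first diagonalize $\sigma_1$ by a constant rotation. Then take $\hat v_{1,2}=f(r^{-2}\pm L^{-1/2}\beta)$, so that $\mathcal C=O(1)$.

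Let $T_0=\operatorname{diag}(T_{\hat v_1},T_{\hat v_2})$ and $\mathcal E=(T_0\mathcal C)^2$. By Lemmas 1 and 2, $\mathcal E$ is holomorphic and $\|\mathcal E\|\lesssim L$ for $|\operatorname{Im}\omega|\le\gamma_0$.

Put $y_0=\gamma_0/200$. On the line $\operatorname{Im}\omega=y_0$, Lemma 3 gives $\|\mathcal E\|\lesssim L^{-1/80}$. Indeed, the term with two factors $\sqrt L\beta\sigma_1$ is controlled by $LT_{v_1}\beta T_{v_2}$ and its transpose, and the other terms are $O(L^{-1/2})$.

Apply Hadamard's three-lines theorem between $\operatorname{Im}\omega=-\gamma_0$ and $\operatorname{Im}\omega=y_0$. For $|\operatorname{Im}\omega|\le y_0$ it gives

$$\|\mathcal E\|\lesssim L^{\theta-(1-\theta)/80},\qquad \theta=\frac{2}{201}.$$

The exponent is negative, so $\|\mathcal E\|\le\frac12$ for large $L$. The resolvent identity $T=T_0-T_0\mathcal CT$ now yields

$$T=(1-\mathcal E)^{-1}(1-T_0\mathcal C)T_0 .$$

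This is holomorphic and $O(\sqrt L)$ in the strip.

**The remaining $L$.** There are finitely many, and each has finitely many poles with $\operatorname{Im}\omega\ge-k_0/2$. By Proposition 2 all these poles lie strictly below the real axis. Taking $\gamma$ small enough proves the first part.

**String waves.** For a solution $Z$ of (4), the function $rZ$ has potential $ff'/r$, and the quadratic form is $\int r^2|\partial_xZ|^2dx\ge0$. The argument of Proposition 2 excludes all $\omega\ne0$ with $\operatorname{Im}\omega\ge0$.

Let $Z_\pm\sim e^{\pm i\omega x}$ as $x\to\pm\infty$. At $\omega=0$ both equal $1$. Their $\omega$-derivatives there are static solutions, with

$$r^2\partial_x\partial_\omega Z_+=ir_c^2,\qquad r^2\partial_x\partial_\omega Z_-=-ir_h^2 .$$

Hence the Wronskian is

$$r^2(Z_-\partial_xZ_+-Z_+\partial_xZ_-)=i\omega(r_h^2+r_c^2)+O(\omega^2), \tag{10}$$

and the pole is simple. Equation (4) does not depend on $l$, so one further decrease of $\gamma$ completes the proof. ∎

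The first part and its proof also hold for $a=0$ and $l\ge2$. They hold for the test scalar of [7] with $l\ge1$ as well, where $\mathcal C=f'/r$ and the quadratic form is $\int(r^2f|Z'|^2+L|Z|^2)dr$. The scalar stability observed in [7] therefore holds for all the parameters considered here.

### B. The final state

**Theorem 2.** *Take a smooth solution of the linearized equations. Suppose that at $t=0$ the perturbations of the metric, the vector potential and the string positions vanish, with all derivatives, near both horizons. Let $\Theta$ be its string wave (8), and define*

$$
\Theta^\infty_{AB}=\frac{1}{r_h^2+r_c^2}\int_{r_h}^{r_c}\frac{r^2}{f}\,\partial_t\Theta_{AB}\Big|_{t=0}\,dr,\qquad
\delta\mathcal K=\tfrac12D^AD^B\Theta^\infty_{AB}. \tag{11}
$$

*There is a gauge in which, for every $k$, every compact $J\subset(r_h,r_c)$ and all $t\ge0$,*

$$
\big\|(\delta g,\delta F,\delta N)(t)-(r^2\Theta^\infty,\,0,\,\delta\mathcal K\,\varepsilon)\big\|_{C^k(J\times S^2)}\le Ce^{-\gamma t}.
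$$

*The constant $C$ is controlled by $k$, $J$, the support and finitely many derivatives of the data. The limit is tangent to the exact static family (3).*

*Proof.* The support condition makes the monopole constants vanish, so that part is pure gauge. By Proposition 1, the master variables have smooth data with a common compact support. Their norms decrease faster than any power of $L$.

Let $\vartheta(t)$ be smooth, zero for $t\le0$ and one for $t\ge1$. Then $\vartheta\Psi$ solves the wave equation with source $\mathcal S=\ddot\vartheta\Psi+2\dot\vartheta\,\partial_t\Psi$. By finite propagation speed, $\mathcal S$ has compact support in $(t,x)$, uniformly in $L$. By the energy estimate, its derivatives are bounded by powers of $L$ times Sobolev norms of the data. Its Fourier transform in time is thus entire and decreases rapidly in horizontal strips. We have

$$
f^{1/2}\vartheta\Psi=\frac1{2\pi}\int_{\operatorname{Im}\omega=\gamma}e^{-i\omega t}\,T(\omega)f^{-1/2}\hat{\mathcal S}(\omega)\,d\omega .
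$$

Theorem 1 lets us move the contour to $\operatorname{Im}\omega=-\gamma$. So $\Psi$ and its time derivatives are $O(e^{-\gamma t})$ in $L^2(J)$, with constants polynomial in $L$. The equation gives the same bounds for radial derivatives.

For a harmonic component $Z$ of $\Theta$, the contour crosses the pole at zero. By (10), the Green function for $Z$ has polar part $i/[\omega(r_h^2+r_c^2)]$ with respect to the measure $r^2dx$. The residue therefore contributes the constant

$$
\frac{1}{r_h^2+r_c^2}\iint r^2\mathcal S\,dt\,dx=\frac{1}{r_h^2+r_c^2}\int r^2\partial_tZ\big|_{t=0}\,dx .
$$

Here we used conservation of $\int r^2\partial_tZ\,dx$.

Now write the perturbation as its string wave (7) plus the part reconstructed from $\Psi^\pm$. Reconstruction and Sobolev embedding on the sphere cost only powers of $L$, so the harmonic series converges with the stated bound.

Finally, the sphere metrics $\Omega\exp(\epsilon\Theta^\infty)$ have area form $\varepsilon$, and the first variation of their curvature is $\delta\mathcal K$. Inserting them in (3) gives a curve of exact solutions tangent to the limit. ∎

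### C. Influence of the parameter $a$

Rescale time by $1-a$, and divide $f,H,L,W_n$ by $1-a$. Equations (4)–(6) keep their form, so

$$
\omega(M,q,\lambda,a;L)=(1-a)\,\omega\Big(\frac{M}{1-a},\,q,\,\frac{\lambda}{1-a},\,0;\,\frac{L}{1-a}\Big).
$$

On the right, the master equations are evaluated at a generally non-integer multipole. The same identity holds for the scalar spectra computed in [7].

### D. Influence of $l$

By (7), every scalar $l=0$ QNM is a gravitational QNM for every $l\ge2$, in both parities. These frequencies do not grow with $l$, so they are not photon-sphere modes. For example, the $l=0$ WKB value $0.1444-0.1316i$ reported in [7], for $(M,a,q,\lambda)=(\frac12,\frac15,\frac15,\frac1{500})$, estimates a gravitational frequency in all these multipoles.

The scalar plateau of [7,17] likewise occurs in every $l\ge2$. The axial part of $\Theta^\infty$ is a diffeomorphism of the sphere. The polar part changes the horizon curvature permanently, by

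$$
\delta\mathcal K=-\frac{aL(L-2)}{L-2+2a}\;\frac{Y}{r_h^2+r_c^2}\int_{r_h}^{r_c}\frac{r^2}{f}\,\partial_t\xi_s\Big|_{t=0}dr .
$$

Since the data for $\xi_s$ are free, this is generically nonzero.

For $l=1$, the coefficient $W_1=a$ is positive and Proposition 2 leaves no static axial mode. This agrees with the spin-down torque of attached strings discussed in [3].

## V. Test by known limits

For $a=0$, Eq. (6) reproduces Eqs. (3.33) and (3.34) of [11] for a Lagrangian depending only on $F_{\mu\nu}F^{\mu\nu}$.

In vacuum, with $f=1-2M/r$ and $W_2$ dropped, the polar potential from (5) is $f(f'/r+W_1A/r^2)$. With $n=(L-2)/2$ this equals

$$
f\,\frac{2n^2(n+1)r^3+6n^2Mr^2+18nM^2r+18M^3}{r^3(nr+3M)^2},
$$

which is Zerilli's potential.

## VI. Conclusion

For every non-extremal SBBH we have shown the following.

1. The coupled metric, electromagnetic and string perturbations have no growing modes, and their nonzero QNMs obey a gap uniform in $l$.
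2. Smooth compactly supported perturbations converge exponentially to the static deformation (11). In general the black hole does not return to spherical symmetry.
3. The scalar $l=0$ spectrum and plateau belong to the gravitational response in every multipole $l\ge2$.

These results are linear and concern compact subsets of the static exterior. The gap $\gamma$ is not evaluated. Nonlinear stability, the extremal limits and the tails at $\lambda=0$ are not addressed.

## Appendix A: Derivation of the wave equations

We use the covariant harmonic decomposition of the linearized Einstein tensor [18]. The choice of variables follows Moncrief's approach [19,10]. Write $r_i=\nabla_ir$, so that $r^ir_i=f$ and $\nabla_ir_j=\frac12f'g_{ij}$.

**Polar sector.** For each source $n\in\{s,2\}$,

$$
\delta T^i{}_j=\frac{W_n}{r^2}(K+L\xi_n)Y\delta^i_j,\qquad \delta T_{iA}=W_n\nabla_i\xi_nD_AY,
$$

and there is no trace-free angular stress. Conservation gives

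$$
\nabla^i(r^2W_n\nabla_i\xi_n)=-\tfrac r2W_n'(K+L\xi_n)-\tfrac12W_nh^i{}_i . \tag{A1}
$$

For $l\ge2$, the trace-free angular Einstein equation gives $h^i{}_i=0$. For $l=1$, the same follows from (A1) with $\xi_s=0$. Since $W_s$ is constant, (A1) yields (4) for $\xi_s$.

Put $S=a\xi_s+W_2\xi_2$ and $\tau_i=a\nabla_i\xi_s+W_2\nabla_i\xi_2$. The $ij$ and $iA$ Einstein equations are

$$
\hat\delta G^i{}_j+\frac{L}{2r^2}(h^i{}_j-K\delta^i_j)=\frac{(a+W_2)K+LS}{r^2}\delta^i_j,\qquad
\nabla^jh_{ij}-\nabla_iK=2\tau_i . \tag{A2}
$$

Here $\hat\delta$ is the variation, under $\hat\delta g_{ij}=h_{ij}$ and $\hat\delta r=rK/2$, of

$$G_{ij}=-\frac2r\nabla_i\nabla_jr+g_{ij}\Big(\frac{2\Box r}{r}+\frac{|\nabla r|^2-1}{r^2}\Big).$$

Define $Z_i=h_{ij}r^j-r\nabla_iK$, and define $u$ by

$$\frac{Lu}{2r}=r^iZ_i+\frac{HK}{2}=\hat\delta\big(f-|\nabla r|^2\big)+\frac{LK}{2}.$$

Vary the identity $\nabla_i[r(1-|\nabla r|^2)]=r^2(G_i{}^j-\delta_i^jG^k{}_k)r_j$ and use (A2). The result is

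$$Z_i=-\nabla_iu-2Sr_i. \tag{A3}$$

The trace of the first equation in (A2), and the contraction of the second with $r^i$, are

$$
-\nabla^iZ_i-\frac r2\Box K-\frac{H'K}{2}=\frac{Lu}{2r^2}+\frac{LS}{r},\qquad
\nabla^iZ_i+r\Box K=2r^i\tau_i .
$$

Eliminating $\Box K$ and using (A3) gives

$$\Box u+2fW_2'\xi_2+2\Big(f'-\frac Lr\Big)S-H'K-\frac{Lu}{r^2}=0. \tag{A4}$$

Now set

$$\eta=\frac{u}{rH},\qquad \eta_1=\eta+\frac{a\xi_s}{W_1},\qquad \eta_2=\eta+\xi_2 .$$

Then $S=\Sigma-W\eta$, and (2) and (A3) give

$$
Z_i=-rH\nabla_i\eta-2\Sigma r_i,\qquad K=L\eta+2rr^i\nabla_i\eta+\frac{4f\Sigma}{H}. \tag{A5}
$$

Insert these in (A4). The undifferentiated terms in $\eta$ cancel by (2), leaving

$$\nabla^i(r^2\nabla_i\eta)=A\Sigma-\frac{2rf}{H}W_2'\eta_2 .$$

Together with (4), this is (5) for $n=1$. Adding $\nabla^i(r^2W_2\nabla_i\eta)$ to (A1) gives (5) for $n=2$.

Conversely, given a solution of (4) and (5), Eq. (A5) determines $K$ and the trace-free tensor $h_{ij}$. Equations (A1), (A3) and (A4) then hold, and the stress tensors are conserved. By (A3), the residual of the Einstein equations has only the components

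$$E^r{}_r=EY,\qquad E_{iA}=e_iD_AY,\qquad E^A{}_B=\tfrac12eY\delta^A_B .$$

Equation (A4) says $2fe_r=-rE$. The $t$ and angular Bianchi identities give $e_t=0$ and $e=r^{-2}(r^3E)'$. The radial one is

$$0=E'+\frac{2E}{r}+\frac{f'E}{2f}-\frac{Le_r}{r^2}-\frac er=\frac{HE}{2rf}.$$

So the residual vanishes.

**Axial sector.** Let $P$ be the tangential pressure. Then

$$\delta T_{iA}-P\,\delta g_{iA}=[a(\nabla_i\zeta-w_i)+W_2(\alpha_i-w_i)]X_A,$$

$$\delta F^{iA}=qr^{-2}(\alpha^i-w^i)D^AY,\qquad \delta F^{ij}=-qY(d\alpha)^{ij}.$$

With $J_1=r^2(W_1w-a\,d\zeta)$ and $J_2=r^2W_2(w-\alpha)$, the $iA$ Einstein equation and the electromagnetic equation read

$$
\tfrac12\nabla^j\big(r^4(dw)_{ji}\big)=J_{1i}+J_{2i},\qquad
\nabla^j\big(r^4W_2(d\alpha)_{ji}\big)=-LJ_{2i}. \tag{A6}
$$

The string equation is $\nabla^i[r^2(w_i-\nabla_i\zeta)]=0$. For $l\ge2$ the angular Einstein equation is $\nabla^i(r^2w_i)=0$. Their difference is (4) for $\zeta$.

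Let $\mu=dt\wedge dr$, and define $p_n$ by

$$r^4dw=2(p_1+p_2)\mu,\qquad r^4W_2\,d\alpha=-Lp_2\,\mu .$$

Then (A6) becomes $J_{ni}=\mu_{ji}\nabla^jp_n$. Taking the exterior derivative of $J_n/(r^2W_n)$ gives (6). Conversely, these expressions for $J_n$ determine $w$ and $\alpha$, and each step reverses.

**String waves.** Suppose $\eta_n=p_n=0$, and put $\chi=a\xi_s/W_1$. By (A5),

$$\xi_2=\chi,\qquad Z_i=rH\nabla_i\chi,\qquad K=-L\chi-2rr^i\nabla_i\chi .$$

The diffeomorphism with angular part $\chi D^AY$ and plane part $-r^2Y\nabla^i\chi$ produces exactly these three quantities. In the axial sector, $w=\alpha=a\,d\zeta/W_1$ is produced by the vector $a\zeta X^A/W_1$. Subtracting both diffeomorphisms leaves (7) and (8). ∎

## Appendix B: Proof of Lemma 2

Let $v_0=v(r_0)$ be the maximum, and put

$$\phi=\operatorname{sgn}(r-r_0)\sqrt{1-v/v_0}.$$

This function is smooth on $I$, has $\phi'>0$, and runs from $-1$ to $1$. Choose $s$ with $\partial_xs=\phi$.

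Consider an outgoing solution of $(-\partial_x^2+Lv-\omega^2)\psi=\mathcal S$, with $\mathcal S$ smooth and compactly supported. It has the form $\psi=e^{i\omega s}u$ with $u$ smooth on $I$. With $p=u'$ and $G=e^{-i\omega s}\mathcal S/f$,

$$-(fp)'-i\omega(2\phi p+\phi'u)+U(L-\omega^2/v_0)u=G. \tag{B1}$$

Until the last step, norms and integrals use $dr$ on $I$, and $\|u\|_1^2=\|u\|^2+\|p\|^2$. We show that

$$\|u\|_1\lesssim\|G\|. \tag{B2}$$

Pairing (B1) with $\bar u$ gives

$$\|\sqrt fp\|^2+L\|u\|^2\lesssim|\omega|^2\|u\|^2+|\omega|\|u\|\|u\|_1+\|G\|\|u\|. \tag{B3}$$

**Large frequencies.** Let $|\omega|\ge1$ and $y=fp$, which vanishes at both ends. Pairing (B1) with $-\bar y'/U$ gives

$$
\int\frac{|y'|^2}{U}+\Big(L-\frac{\omega^2}{v_0}\Big)\int f|p|^2-i\omega\mathcal B=-\int\frac{G\bar y'}{U}, \tag{B4}
$$

where $\mathcal B=-\int(2\phi p+\phi'u)\bar y'/U$. Integrating by parts and using $2\phi'v-\phi v'=2v_0\phi'$, we find

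$$\operatorname{Re}\mathcal B=2v_0\int\frac{\phi'|p|^2}{U^2}+O(\|u\|\|p\|).$$

Since $|\mathcal B|\lesssim\|u\|_1\|y'\|$, the real part of (B4) gives

$$\|y'\|^2+L\|\sqrt fp\|^2\lesssim|\omega|^2\|u\|_1^2+\|G\|^2 .$$

Now divide (B4) by $\omega$ and take the imaginary part:

$$\|p\|^2\lesssim\|u\|\|p\|+|\operatorname{Im}\omega|\big(\|u\|_1^2+\|G\|^2\big)+\|G\|\big(\|u\|_1+\|G\|\big).$$

For small $\gamma_0$ this yields $\|u\|_1\lesssim\|u\|+\|G\|$.

Next pair (B1) with $(1-\phi^2)\bar u/\omega$ and take the imaginary part. The first-order term contributes $-2\int\phi'\phi^2|u|^2$. Estimating the other terms with (B3) gives

$$\|\phi u\|^2\lesssim(\gamma_0+|\omega|^{-1})\big(\|u\|_1^2+\|G\|^2\big).$$

The set $|\phi|<\epsilon$ has length $O(\epsilon)$, and $\sup|u|\lesssim\|u\|_1$. Hence

$$\|u\|^2\lesssim\epsilon\|u\|_1^2+\epsilon^{-2}\|\phi u\|^2 .$$

Choose $\epsilon$ small, then $\gamma_0$ small and $\omega_0$ large. This proves (B2) for $|\omega|\ge\omega_0$.

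**Bounded frequencies.** Let $|\omega|\le\omega_0$. Pair (B1) with $\phi\bar p$ and take the real part. The boundary term $\frac L2[U\phi|u|^2]$ is nonnegative, so

$$
\tfrac12\int(f\phi'-f'\phi)|p|^2\le2\gamma_0\|p\|^2+CL\|u\|^2+C_{\omega_0}\|u\|\|u\|_1+\|G\|\|p\|.
$$

The coefficient $f\phi'-f'\phi$ is positive near both horizons. Add a large multiple of (B3), and take $\gamma_0$ small independently of $\omega_0$. Then

$$\|u\|_1^2+L\|u\|^2\le C_{\omega_0}\|u\|^2+C\|G\|^2,$$

which proves (B2) for large $L$.

**Weighted bound.** Taking $G=0$ in (B2) excludes QNMs, so the continued resolvent $R$ is holomorphic in the strip. Require also $\gamma_0\le k_0/4$, so that $|e^{\pm i\omega s}|\lesssim f^{-1/8}$. Then (B2) and $\sup|u|\lesssim\|u\|_1$ give

$$\|f^{1/4}Rf^{3/4}\|\lesssim1\quad\text{on }L^2(dx).$$

The kernel of $R$ is symmetric, so $\|f^{3/4}Rf^{1/4}\|\lesssim1$ too. The three-lines theorem applied to $f^zRf^{1-z}$ gives the bound at $z=\frac12$.

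All constants depend only on finitely many derivatives of $U$ and $\phi$ and on positive lower bounds for $U$ and $\phi'$. This gives the stated uniformity. ∎

## Appendix C: Proof of Lemma 3

In this appendix norms and integrals use $dx$, and a prime means $\partial_x$.

Pair $(-\partial_x^2+Lv-\omega^2)\psi=\mathcal S$ with $\bar\psi/\omega$ and take the imaginary part. This gives

$$\|\psi'\|^2+L\|\sqrt v\psi\|^2+|\omega|^2\|\psi\|^2\le y_0^{-2}\|\mathcal S\|^2 .$$

Thus $\|f^{1/2}R\|\lesssim L^{-1/2}$, which proves the first claim. By transposition, $\|Rf^{1/2}\|\lesssim L^{-1/2}$.

For $\|g_n\|=1$, put $\mathcal S_n=f^{1/2}g_n$ and $\psi_n=R_{v_n}\mathcal S_n$. Then

$$\|\psi_n'\|+(|\omega|+\sqrt L)\|\psi_n\|\lesssim1 .$$

We must show that $L|\int f\beta\psi_1\psi_2|\lesssim L^{-1/80}$. Set $\delta=L^{-1/5}$. Let $\chi(r)$ be a cutoff at scale $\delta$, equal to one for $|r-r_\times|\le\delta$ and zero for $|r-r_\times|\ge2\delta$.

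**Away from the crossing.** The equations give

$$(\psi_1\psi_2'-\psi_1'\psi_2)'=Lf\frac{\kappa-1}{r^2}\psi_1\psi_2-\psi_1\mathcal S_2+\psi_2\mathcal S_1 .$$

Multiply by $m=\beta r^2(1-\chi)/(\kappa-1)$ and integrate. The zero of $\kappa-1$ is simple, so $|m|\lesssim\delta^{-1}$ and $|m'|\lesssim\delta^{-2}$. Therefore

$$L\Big|\int f\beta(1-\chi)\psi_1\psi_2\Big|\lesssim\delta^{-2}L^{-1/2}=L^{-1/10}.$$

**Near the crossing.** If $r_\times\notin I$, nothing remains for large $L$. If $r_\times$ is a horizon, then $f\lesssim\delta$ on the support of $\chi$, and the remaining term is $O(\delta)$.

Otherwise $\chi$ is supported in an $x$-interval $J_\delta$ of length $O(\delta)$ around a point $x_\times$. There $v_2'-v_1'=\kappa'v_1\ne0$, so $v_n'(x_\times)\neq0$ for at least one $n$. For that $n$ we claim

$$L\int_{J_\delta}|\psi_n|^2\lesssim\delta^{1/8}. \tag{C1}$$

By Cauchy–Schwarz, the remaining term is then $O(\delta^{1/16})=O(L^{-1/80})$, as required.

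To prove (C1), let $\varphi$ be $\psi_n$ times a fixed cutoff. Take the cutoff equal to one near $x_\times$ and supported in an interval where $|v_n'|$ is bounded below. With $e=\operatorname{Re}(\omega^2)/L-v_n$,

$$\varphi''+Le\varphi=\mathcal R,\qquad \|\mathcal R\|+\|\varphi'\|+\sqrt L\|\varphi\|\lesssim1 .$$

The term $\operatorname{Im}(\omega^2)\varphi$ has been put into $\mathcal R$, using $|\operatorname{Im}\omega^2|\le2y_0|\omega|$. For real $g$, pairing with $2g\bar\varphi'-g'\bar\varphi$ gives

$$
L\Big|\int(e'g+2eg')|\varphi|^2\Big|\lesssim\|g\varphi'\|+L^{-1/2}\sup|g'|+L^{-1}\sup|g'''|. \tag{C2}
$$

*Case 1: $|e(x_\times)|\ge\delta^{1/2}$.* Take for $g$ a bounded increasing step of width $O(\delta)$, with $g'\ge1/\delta$ on $J_\delta$. On the support of $g'$, the function $e$ has a fixed sign and $|e|\ge\frac12\delta^{1/2}$. The term containing $e'g$ and the right side of (C2) are $O(1)$. Hence $L\int_{J_\delta}|\varphi|^2\lesssim\delta^{1/2}$.

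*Case 2: $|e(x_\times)|<\delta^{1/2}$.* Take $g=(e^2+\delta)^{-1/8}$. Then

$$e'g+2eg'=e'g\Big(1-\frac{e^2}{2(e^2+\delta)}\Big)$$

has a fixed sign and magnitude $\gtrsim g$. Also $|g'|\lesssim\delta^{-5/8}$ and $|g'''|\lesssim\delta^{-13/8}$, so the last two terms in (C2) are $O(1)$.

Pairing the equation with $g^2\bar\varphi$ and using $g^2|e|\le|e|^{1/2}\lesssim1$ gives

$$\|g\varphi'\|^2\lesssim1+\delta^{-1/4}L^{-1/2}+\delta^{-5/4}L^{-1}\lesssim1 .$$

Thus $L\int g|\varphi|^2\lesssim1$. Since $g\gtrsim\delta^{-1/8}$ on $J_\delta$, (C1) follows. ∎
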